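\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ak}{\mathfrak{a}}
\newcommand{\bk}{\mathfrak{b}}
\newcommand{\ek}{\mathfrak{e}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\uk}{\mathfrak{u}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqL}{\stackrel{\mathcal{L}}{=}}

\title{A short proof of the scaled penalization theorem\\ for Brownian motion with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Panzo \cite{Panzo} determined the scaling limits of Brownian motion $X$ weighted by $\exp(\nu S_t+hX_t)$, where $S$ is the running maximum, and found six phases in the $(\nu,h)$-plane. We give a short proof that treats the six phases together. Pitman's theorem expresses the weighted path as an explicit function of a three-dimensional Brownian bridge and two real random variables, and the weight changes only the law of these two variables. All of the phases can then be read off from a single density in the plane. The same argument yields the accompanying functional central limit theorems.
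\end{abstract}

\section{Introduction}

Penalization, as developed by Roynette, Vallois, and Yor, builds new processes from Brownian motion by reweighting its paths up to time $t$ and then sending $t$ to infinity; see \cite{Penalising} for an account. We are concerned with one of the basic examples. Let $X$ be the coordinate process on $\mathcal{C}(\R_+;\R)$, with natural filtration $(\mathcal{F}_t)$ and running maximum $S_t=\sup_{s\le t}X_s$. Write $P_0^h$ for the law of Brownian motion with drift $h$ started at $0$, and $P_0$ for $P_0^0$. For $(\nu,h)\ne(0,0)$, the Gibbs measure with horizon $t$ is
$$Q_t^{\nu,h}(\Lambda)=\frac{E_0[1_\Lambda\exp(\nu S_t+hX_t)]}{E_0[\exp(\nu S_t+hX_t)]}.$$
It is convenient to regard the exponent as a reward for the rise to the maximum plus a reward for the fall from it:
$$\nu S_t+hX_t=aS_t+b(S_t-X_t),\qquad a:=\nu+h,\quad b:=-h.$$
In these coordinates, the six parameter regions of \cite{Panzo} are as follows.

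\medskip
\noindent\begin{minipage}{0.55\textwidth}
\begin{itemize}
\item $L_1=\{a<0,~b=0\}$;
\item $R_1=\{a<0,~b<0\}$;
\item $L_2=\{a=0,~b<0\}$;
\item $R_2=\{a>0,~a>b\}$;
\item $L_3=\{a=b>0\}$;
\item $R_3=\{b>0,~b>a\}$.
\end{itemize}
\end{minipage}%
\begin{minipage}{0.45\textwidth}
\centering
\begin{tikzpicture}[scale=0.9]
\draw[->] (0,0)--(2,0) node[right]{$a$};
\draw[->] (0,0)--(0,2) node[above]{$b$};
\draw[line width=1.6pt] (0,0)--(-1.8,0) node[left]{$L_1$};
\draw[line width=1.6pt] (0,0)--(0,-1.8) node[below]{$L_2$};
\draw[line width=1.6pt] (0,0)--(1.5,1.5) node[above right]{$L_3$};
\node at (-1,-1) {$R_1$};
\node at (1.2,-0.7) {$R_2$};
\node at (-0.7,1.2) {$R_3$};
\end{tikzpicture}
\end{minipage}
\medskip

The penalized measure $Q^{\nu,h}$ is the limit of $Q_t^{\nu,h}$ on events with a fixed time horizon. It is given by the following formulas.

\begin{thmL}[Roynette-Vallois-Yor \cite{long_bridges}, Theorem 1.7 and Remark 1.8]\label{thmL:RVY}
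There is a probability measure $Q^{\nu,h}$ such that $Q_t^{\nu,h}(\Lambda)\to Q^{\nu,h}(\Lambda)$ as $t\to\infty$ for all $s\ge0$ and $\Lambda\in\mathcal{F}_s$.
\begin{enumerate}
\item In $L_1\cup R_1$, its density with respect to $P_0$ on $\mathcal{F}_t$ is $e^{aS_t}\big(1-a(S_t-X_t)\big)$.
\item In $L_2\cup R_2\cup L_3$, it equals $P_0^{a}$.
\item In $R_3$, its density with respect to $P_0^h$ is $\frac{\nu+2h}{2h}e^{\nu S_\infty}$.
\end{enumerate}
\end{thmL}

More phases appear when the whole path up to time $t$ is observed through the scaled process $X^{\alpha,t}=(t^{-\alpha}X_{st}:0\le s\le1)$. Roynette and Yor \cite[Theorem 4.18]{Penalising} found its limits on the ray $L_1$, and Panzo \cite{Panzo} found them in the rest of the plane. The proof in \cite{Panzo} starts from asymptotics for the partition function and continues with separate arguments for the different regions. It transfers the Roynette-Yor theorem to $L_2$ by time reversal, uses a change of drift in $R_2$ and $R_3$, decomposes the path at its maximum in $L_3$, and combines an $h$-transform with weak continuity of Markov bridges in $R_1$. Our purpose is to replace these arguments by a single one.

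\subsection{Main Results}

The three theorems below are Theorems 1.1--1.3 of \cite{Panzo}. What is new here is their proof.

Let $W$, $R$, $\mk$, and $\ek$ denote Brownian motion, the Bessel(3) process, the Brownian meander, and the normalized Brownian excursion, all started at $0$ and indexed by $[0,1]$. Two further processes occur as limits.
\begin{itemize}
\item The \emph{Brownian ascent} $\ak$ is the weak limit of $(X_s:0\le s\le1)$ under $P_0(\,\cdot\mid S_1-X_1<\epsilon)$ as $\epsilon\searrow0$. The existence of this limit will come out of the proof.
\item The \emph{up-down process} is $\uk^U$, where $U$ is uniform on $[0,1]$ and $\uk^\theta_s=\theta-|s-\theta|$ for $\theta,s\in[0,1]$. We abbreviate $\uk^1$ to $\uk$, so that $\uk_s=s$ and $\uk^0=-\uk$.
\end{itemize}

\begin{thm}\label{thm:1}
As $t\to\infty$, the process $X^{\alpha,t}$ converges weakly in $\mathcal{C}([0,1];\R)$ to the limit shown in the table.
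\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Region} & $\alpha$ & \textbf{Under} $Q^{\nu,h}$ & \textbf{Under} $Q_t^{\nu,h}$\\ \hline
$L_1$ & $1/2$ & $-R$ & $-\mk$\\
$R_1$ & $1/2$ & $-R$ & $-\ek$\\
$L_2$ & $1/2$ & $W$ & $\ak$\\ \hline
$R_2$ & $1$ & $(\nu+h)\uk$ & $(\nu+h)\uk$\\
$L_3$ & $1$ & $(\nu+h)\uk$ & $-h\uk^U$\\
$R_3$ & $1$ & $h\uk$ & $h\uk$\\ \hline
\end{tabular}
\end{center}
\end{thm}

The fluctuations around the ballistic limits are Brownian. Here and below, $\bullet$ marks a time variable running over $[0,1]$.

\begin{thm}\label{thm:2}
In each of the five entries of Theorem \ref{thm:1} where the limit is a deterministic path $v\uk$, the process $(X_{\bullet t}-vt\uk_\bullet)/\sqrt t$ converges weakly to $W$ under the corresponding measure.
\end{thm}

\begin{thm}\label{thm:3}
For $(\nu,h)\in L_3$, the process $(X_{\bullet t}-2S_{\bullet t}-ht\uk_\bullet)/\sqrt t$ under $Q_t^{\nu,h}$ converges weakly to $W$.
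\end{thm}

The idea is that, given $S_1$ and $S_1-X_1$, a Brownian path is an explicit Lipschitz function of these two numbers and of an independent Brownian bridge in $\R^3$. A weight depending only on the two numbers leaves the bridge alone. So it suffices to find the limiting law of two real random variables, and this takes only monotone and dominated convergence.

The outside results we use are Pitman's theorem and the Bessel descriptions of $\ek$ and $\mk$, all stated in Appendix \ref{app}, together with Theorem \ref{thmL:RVY}, which serves only to say what $Q^{\nu,h}$ is. Each of these is also an input to \cite{Panzo}. We do not use the Roynette-Yor theorem, so the $L_1$ row is proved along with the others.

\begin{rem}
Several ingredients come from earlier work. Pitman's theorem was applied to this model in \cite[Section 5]{long_bridges}, and in \cite{Panzo} it enters the partition function asymptotics and the proof of Theorem \ref{thm:3}. The comparison of a Bessel bridge with a straight line through the triangle inequality in $\R^3$ is taken from \cite{Panzo}, as are the time reversal and the comparison of $Q_t^{\nu,h}$ with $Q^{\nu,h}$ in Section \ref{sec:fclt}. The unweighted case of Lemma \ref{lem:rep} is a finite-horizon form of Pitman's theorem. It is equivalent to Theorem 1.1 of Hariya \cite{Hariya}, who derives it in the same way; see \cite{BP} for earlier transformations of this kind. Our contribution is to use this representation for the entire path in every phase.
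\end{rem}

\begin{rem}
Up to reflection and scaling, the same Gibbs measures appear in the stationary measures of the open KPZ fixed point \cite{BLD,BWW}. In that literature, the line corresponding to $L_3$ has been studied by decomposing the path at its extremum, both in the continuum \cite{DS} and for the open TASEP \cite{BNW}. No such decomposition is needed here.
\end{rem}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the supremum norm on $[0,1]$, and $\Rightarrow$ for weak convergence. The letter $\chi$ denotes a Rayleigh variable, which has density $re^{-r^2/2}$ on $(0,\infty)$, and $N$ denotes a standard normal variable. The process $\bk=(\bk^{(1)},\bk^{(2)},\bk^{(3)})$ is a standard Brownian bridge in $\R^3$ from $0$ to $0$ of length $1$. It is independent of $\chi$, of $N$, and of the variables $\xi,\eta,\zeta$ introduced below. Finally, we put
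$$c:=\max\{a,b\},\qquad \delta:=|a-b|.$$

\subsection{Organization of Paper}
Section \ref{sec:rep} gives the path representation and the limit theorem for the two real variables. Theorem \ref{thm:1} is deduced in Section \ref{sec:main}, and Theorems \ref{thm:2} and \ref{thm:3} in Section \ref{sec:fclt}. Section \ref{sec:end} looks at the transition across $L_3$. Appendix \ref{app} states the classical facts that we quote.

\section{Path Representation and Endpoint Asymptotics}\label{sec:rep}

For $r,x,y\ge0$ and $s\in[0,1]$, define
\begin{equation}\label{eq:Y}
\rho^r_s:=\big|\bk_s+(rs,0,0)\big|,\qquad
Y_s(x,y):=2\min\Big\{x,\ \min_{s\le u\le1}\rho^{x+y}_u\Big\}-\rho^{x+y}_s.
\end{equation}
The process $\rho^r$ is the Bessel(3) bridge from $0$ to $r$. The triangle inequality gives $\|\rho^r-\rho^{r'}\|\le|r-r'|$ and $\|\rho^r-r\uk\|\le\|\bk\|$. Since a minimum is $1$-Lipschitz in the supremum norm, we obtain
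\begin{align}
\|Y(x,y)-Y(x',y')\|&\le5|x-x'|+3|y-y'|,\label{eq:lip}\\
\|Y(x,y)+\rho^{x+y}\|&\le2x,\label{eq:small}\\
\|Y(x,y)-r\uk^{x/r}\|&\le3\|\bk\|\qquad\text{when }r=x+y>0.\label{eq:tent}
\end{align}
For \eqref{eq:tent}, replace $\rho^r$ by $r\uk$ in the definition of $Y$ and note that $2\min\{x,rs\}-rs=r\uk_s^{x/r}$.

\begin{lem}\label{lem:rep}
Let $w:\R_+^2\to\R_+$ be measurable with $0<E_0[w(S_1,S_1-X_1)]<\infty$. Let $(\zeta,\xi)$ be independent of $\bk$, with density proportional to
\begin{equation}\label{eq:dens}
re^{-r^2/2}\,w(x,r-x),\qquad 0<x<r,
\end{equation}
and put $\eta=\zeta-\xi$. Then under the probability measure proportional to $w(S_1,S_1-X_1)\dd P_0$,
$$\big(X_\bullet,\ 2S_\bullet-X_\bullet,\ S_1,\ S_1-X_1\big)\eqL\big(Y(\xi,\eta),\ \rho^\zeta,\ \xi,\ \eta\big).$$
\end{lem}

\begin{proof}
Suppose first that $w\equiv1$. Let $R=|B|$ for a Brownian motion $B$ in $\R^3$ started at $0$, and let $J_s=\inf_{u\ge s}R_u$. By Theorem \ref{thm:Pitman}, the left-hand side has the law of $(2J_\bullet-R_\bullet,R_\bullet,J_1,R_1-J_1)$. For $s\le1$ we have $J_s=\min\{J_1,\min_{s\le u\le1}R_u\}$, so it is enough to show that $(R_\bullet,J_1)\eqL(\rho^\zeta,\xi)$.

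The process $B_s-sB_1$, $0\le s\le 1$, is a Brownian bridge independent of $B_1$, and its law is invariant under rotations. Hence, given $R_1=r$, the path $R_\bullet$ has the law of $\rho^r$. The density of $R_1$ is proportional to $r^2e^{-r^2/2}$. Given $R_\bullet$, the variable $J_1$ is uniform on $[0,R_1]$ by Theorem \ref{thm:Pitman}, which contributes a factor $1/r$. This gives \eqref{eq:dens} for $w\equiv1$.

For general $w$, weight both sides by $w$ of the last two coordinates. On the right-hand side, this multiplies the density of $(\zeta,\xi)$ by $w(x,r-x)$ and leaves $\bk$ an independent Brownian bridge.
\end{proof}

Let $\xi_t,\eta_t,\zeta_t$ be the variables that correspond to the weight $w(x,y)=e^{\sqrt t(ax+by)}$. By Brownian scaling and Lemma \ref{lem:rep},
\begin{equation}\label{eq:rep}
\frac{1}{\sqrt t}\big(X_{\bullet t},\ 2S_{\bullet t}-X_{\bullet t}\big)\text{ under }Q_t^{\nu,h}\quad\eqL\quad\big(Y(\xi_t,\eta_t),\ \rho^{\zeta_t}\big).
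\end{equation}
The next proposition contains the phase diagram. The sign of $c$ determines the size of $\zeta_t$, and the sign of $a-b$ determines how $\zeta_t$ is divided between $\xi_t$ and $\eta_t$.

\begin{prop}\label{prop:end}
The following hold as $t\to\infty$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $a<b$, then $\xi_t\Rightarrow0$. If $a>b$, then $\eta_t\Rightarrow0$. If $a=b$, then $\xi_t/\zeta_t$ is uniform on $[0,1]$ for every $t$.
\item If $c<0$, then $\zeta_t\Rightarrow0$. If $c=0$, then $\zeta_t\Rightarrow\chi$. If $c>0$, then $\zeta_t-c\sqrt t\Rightarrow N$.
\end{enumerate}
\end{prop}

\begin{proof}
Exchanging $a$ and $b$ exchanges $\xi_t$ and $\eta_t$, so we may assume $a\le b=c$. The density \eqref{eq:dens} is then proportional to
$$r\,e^{-r^2/2+cr\sqrt t}\,e^{-\delta x\sqrt t},\qquad0<x<r.$$
Given $\zeta_t=r$, the variable $\xi_t$ is uniform on $[0,r]$ if $\delta=0$. If $\delta>0$, it is an exponential variable of rate $\delta\sqrt t$ conditioned to be less than $r$, so $P(\xi_t>\epsilon)\le e^{-\delta\epsilon\sqrt t}$. This proves (i).

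Integrating out $x$ shows that $\zeta_t$ has density proportional to
$$r\,g(r\sqrt t)\,e^{-r^2/2+cr\sqrt t},\qquad\text{where }g(z):=\int_0^ze^{-\delta v}\dd v.$$
In each case below, an unnormalized density converges in $L^1$ to a nonzero limit, which implies that the corresponding laws converge.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item \textbf{\textit{The case $c<0$.}} The density of $\sqrt t\,\zeta_t$ is proportional to $zg(z)e^{cz}e^{-z^2/(2t)}$. This increases to $zg(z)e^{cz}$, which is integrable on $(0,\infty)$ because $g(z)\le z$. So $\sqrt t\,\zeta_t$ converges weakly and $\zeta_t\Rightarrow0$.

\item \textbf{\textit{The case $c=0$.}} Here $\delta>0$ since the origin is excluded, and $rg(r\sqrt t)e^{-r^2/2}$ increases to $\delta^{-1}re^{-r^2/2}$.

\item \textbf{\textit{The case $c>0$.}} Put $z=r-c\sqrt t$ and $k=r/(c\sqrt t)=1+z/(c\sqrt t)$. The density of $\zeta_t-c\sqrt t$ is proportional to
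$$k\,\frac{g(kct)}{g(ct)}\,e^{-z^2/2}\,1_{\{k>0\}}.$$
Since $g$ is increasing and concave with $g(0)=0$, the ratio $g(kct)/g(ct)$ lies between $1$ and $k$. The displayed function therefore tends to $e^{-z^2/2}$, and it is bounded by $(1+|z|)^2e^{-z^2/2}$ once $c\sqrt t\ge1$. Dominated convergence completes the proof.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:main}

\subsection[L1, R1 and L2 case]{$L_1$, $R_1$ and $L_2$ case}

These are the regions where $c\le0$. We will use the following observation. By \eqref{eq:lip}, the map $(x,y)\mapsto E[F(Y(x,y))]$ is bounded and continuous whenever the path functional $F$ is. So for pairs independent of $\bk$, weak convergence of $(\xi,\eta)$ implies weak convergence of $Y(\xi,\eta)$.

\begin{proof}[Proof under $Q_t^{\nu,h}$]
By Proposition \ref{prop:end}, the pair $(\xi_t,\eta_t)$ converges weakly to $(0,\chi)$ in $L_1$, to $(0,0)$ in $R_1$, and to $(\chi,0)$ in $L_2$. By \eqref{eq:rep}, the respective limits of $X^{1/2,t}$ are
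$$Y(0,\chi)=-\rho^\chi,\qquad Y(0,0)=-\rho^0,\qquad Y(\chi,0).$$
The first two are distributed as $-\mk$ and $-\ek$ by Theorem \ref{thm:fragments}.

To identify the third, apply Lemma \ref{lem:rep} with $w(x,y)=1_{\{y<\epsilon\}}$. Then $\eta<\epsilon$, and $\zeta$ has density proportional to $re^{-r^2/2}\min\{r/\epsilon,1\}$, which increases to $re^{-r^2/2}$ as $\epsilon\searrow0$. Thus $(\xi,\eta)\Rightarrow(\chi,0)$. So the limit that defines $\ak$ exists, and $\ak\eqL Y(\chi,0)$.
\end{proof}

\begin{proof}[Proof under $Q^{\nu,h}$]
In $L_2$ we have $Q^{\nu,h}=P_0$, so $X^{1/2,t}\eqL W$ for every $t$. In $L_1\cup R_1$, put $\lambda=-a\sqrt t>0$. By Theorem \ref{thmL:RVY} and scaling, $X^{1/2,t}$ is described by Lemma \ref{lem:rep} with $w(x,y)=e^{-\lambda x}(1+\lambda y)$. For $0\le z\le r$,
$$\int_z^r w(x,r-x)\dd x=(r-z)e^{-\lambda z},$$
as one checks by differentiating in $z$. Taking $z=0$ shows that $\zeta$ has density proportional to $r^2e^{-r^2/2}$, exactly as when $w\equiv1$. Hence $\rho^\zeta\eqL R$ for every $t$. The same identity gives $P(\xi>z)\le e^{-\lambda z}$, so $\xi\Rightarrow0$ as $t\to\infty$. Now \eqref{eq:small} yields $Y(\xi,\eta)\Rightarrow-R$.
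\end{proof}

\subsection[R2, L3 and R3 case]{$R_2$, $L_3$ and $R_3$ case}

These are the regions where $c>0$.

\begin{proof}[Proof under $Q_t^{\nu,h}$]
By \eqref{eq:rep}, we have $X^{1,t}\eqL Y(\xi_t,\eta_t)/\sqrt t$, and \eqref{eq:tent} gives
\begin{equation}\label{eq:ballistic}
\left\|\frac{Y(\xi_t,\eta_t)}{\sqrt t}-\frac{\zeta_t}{\sqrt t}\,\uk^{\xi_t/\zeta_t}\right\|\le\frac{3\|\bk\|}{\sqrt t}.
\end{equation}
By Proposition \ref{prop:end}, $\zeta_t/\sqrt t\Rightarrow c$, while $\xi_t/\zeta_t$ converges weakly to $1$ in $R_2$, to $U$ in $L_3$, and to $0$ in $R_3$. Since $\theta\mapsto\uk^\theta$ is continuous, the respective limits of $X^{1,t}$ are
$$c\uk^1=(\nu+h)\uk,\qquad c\uk^U=-h\uk^U,\qquad c\uk^0=h\uk.$$
\end{proof}

\begin{proof}[Proof under $Q^{\nu,h}$]
Under $P_0^v$ we have $X_t/t\to v$ almost surely, and therefore $\|X^{1,t}-v\uk\|\to0$ almost surely. This remains true under any measure that is absolutely continuous with respect to $P_0^v$. By Theorem \ref{thmL:RVY}, it applies to $Q^{\nu,h}$ with $v=\nu+h$ in $R_2\cup L_3$ and with $v=h$ in $R_3$.
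\end{proof}

This completes the proof of Theorem \ref{thm:1}.

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}\label{sec:fclt}

Both theorems follow from the fact that, whenever $c>0$,
\begin{equation}\label{eq:clt}
\rho^{\zeta_t}-c\sqrt t\,\uk\Rightarrow W.
\end{equation}

\begin{proof}[Proof of \eqref{eq:clt}]
For each $s\in[0,1]$, the quantity $\rho^r_s-rs$ is non-increasing in $r$ by the triangle inequality. It tends to $\bk_s^{(1)}$ as $r\to\infty$; this includes $s=0$, where both vanish. By Dini's theorem, $\|\rho^r-r\uk-\bk^{(1)}\|$ decreases to $0$ almost surely. By Proposition \ref{prop:end}, $\zeta_t\to\infty$ in probability and $\zeta_t-c\sqrt t\Rightarrow N$. Since $\zeta_t$ is independent of $\bk$,
$$\rho^{\zeta_t}-c\sqrt t\,\uk=\big(\rho^{\zeta_t}-\zeta_t\uk\big)+\big(\zeta_t-c\sqrt t\big)\uk\ \Rightarrow\ \bk^{(1)}+N\uk\eqL W.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
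In $L_3$ we have $c=-h$. By \eqref{eq:rep}, the process in the theorem has the law of $-(\rho^{\zeta_t}-c\sqrt t\,\uk)$, which converges to $-W\eqL W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We treat the two measures in turn.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item \textbf{\textit{Under $Q_t^{\nu,h}$.}} In $R_3$ we have $c=-h$ and $\xi_t\Rightarrow0$, so \eqref{eq:small} and \eqref{eq:clt} give
$$Y(\xi_t,\eta_t)+c\sqrt t\,\uk\Rightarrow-W\eqL W.$$
By \eqref{eq:rep}, this is the claim.

For $R_2$, consider the continuous linear map $\phi X_\bullet=X_{1-\bullet}-X_1$. It preserves Wiener measure and exchanges $S_1$ with $S_1-X_1$. Hence it carries the law of $X^{1/2,t}$ for the parameters $(b,a)\in R_3$ to the law for $(a,b)\in R_2$. Both pairs have the same $c$, namely $a=\nu+h$. Since $\phi\uk=-\uk$ and $\phi W\eqL W$, applying $\phi$ to the $R_3$ limit gives $X^{1/2,t}-c\sqrt t\,\uk\Rightarrow W$ in $R_2$.

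\item \textbf{\textit{Under $Q^{\nu,h}$.}} In $R_2\cup L_3$ we have $Q^{\nu,h}=P_0^{\nu+h}$, so the centered process is a Brownian motion for every $t$.

In $R_3$, Girsanov's theorem and Theorem \ref{thmL:RVY} show that for $\Lambda\in\mathcal{F}_t$,
$$Q_t^{\nu,h}(\Lambda)=\frac{E_0^h[1_\Lambda e^{\nu S_t}]}{E_0^h[e^{\nu S_t}]},\qquad Q^{\nu,h}(\Lambda)=\frac{E_0^h[1_\Lambda e^{\nu S_\infty}]}{E_0^h[e^{\nu S_\infty}]}.$$
We have $e^{\nu S_t}\le1+e^{\nu S_\infty}$, and this bound is $P_0^h$-integrable because $Q^{\nu,h}$ is a probability measure. Thus $e^{\nu S_t}\to e^{\nu S_\infty}$ in $L^1(P_0^h)$, and
$$\sup_{\Lambda\in\mathcal{F}_t}\big|Q_t^{\nu,h}(\Lambda)-Q^{\nu,h}(\Lambda)\big|\to0.$$
So the limit found under $Q_t^{\nu,h}$ also holds under $Q^{\nu,h}$.\qedhere
\end{enumerate}
\end{proof}

\section{Concluding remarks}\label{sec:end}

The representation \eqref{eq:rep} is exact for every $t$, so it also applies when the parameters vary with $t$. For example, fix $c>0$ and $\kappa\in\R$, and let $a$ and $b$ satisfy $\max\{a,b\}=c$ and $a-b=\kappa/t$. The bounds in the case $c>0$ of Proposition \ref{prop:end} do not involve $\delta$, so we still have $\zeta_t/\sqrt t\Rightarrow c$. Given $\zeta_t$, the ratio $\xi_t/\zeta_t$ has density on $[0,1]$ proportional to $\exp(\kappa\theta\zeta_t/\sqrt t)$. By \eqref{eq:ballistic}, the process $X^{1,t}$ under $Q_t^{\nu,h}$ converges weakly to $c\uk^\Theta$, where $\Theta$ has density proportional to $e^{\kappa c\theta}$ on $[0,1]$. As $\kappa$ runs from $-\infty$ to $\infty$, this limit moves from the $R_3$ entry of Theorem \ref{thm:1}, through the up-down process, to the $R_2$ entry.

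\appendix

\section{Appendix}\label{app}

\subsection{Pitman's theorem}

The first assertion below is from \cite{Pitman}; see also Theorem 3.5 in Chapter VI of \cite{RY}. The second follows from the Markov property and the fact that the overall infimum of a Bessel(3) process started at $r>0$ is uniform on $[0,r]$, which is Corollary 3.4 in the same chapter.

\begin{thm}[Pitman]\label{thm:Pitman}
Let $(R_s:s\ge0)$ be a Bessel(3) process started at $0$, and let $J_s=\inf_{u\ge s}R_u$. Under $P_0$,
$$\big((2S_s-X_s,\,S_s):s\ge0\big)\eqL\big((R_s,\,J_s):s\ge0\big).$$
Moreover, given $(R_s:0\le s\le1)$, the variable $J_1$ is uniform on $[0,R_1]$.
\end{thm}

\subsection{Excursion and meander}

\begin{thm}[Williams, Imhof]\label{thm:fragments}
With $\rho^r$ as in \eqref{eq:Y}, we have $\ek\eqL\rho^0$ and $\mk\eqL\rho^\chi$.
\end{thm}

The first identity says that the normalized excursion is the Bessel(3) bridge from $0$ to $0$; see Theorem 4.2 in Chapter XII of \cite{RY}. The second is Imhof's relation \cite{Imhof} after conditioning on $R_1$. Indeed, for bounded measurable $F$,
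$$E[F(\mk)]=\sqrt{\frac\pi2}\,E\left[\frac{F(R_\bullet)}{R_1}\right]=\int_0^\infty E[F(\rho^r)]\,re^{-r^2/2}\dd r.$$

\end{document}
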